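\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Constraints for chirally cosmetic surgeries]{A short proof of the Ichihara--Ito--Saito constraints for chirally cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, 57K18, 57K31}

\begin{abstract}
Ichihara, Ito and Saito gave six conditions, each of which prevents a knot in $S^3$ from having a chirally cosmetic surgery. We give a shorter proof of their theorem. Its Floer-theoretic part is reduced to one mapping cone computation, valid for every knot, so no classification of thin complexes or of knots is needed. The proof also removes the thinness hypothesis from their determinant criterion and improves its bound.
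\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and let $S^3_K(\frac mn)$ be the result of $\frac mn$-surgery on $K$. As in \cite{iis2}, the slopes $0$ and $\infty$ are excluded, and $m,n$ are coprime with $m>0$. We write $\cong$ for orientation-preserving homeomorphism and $-M$ for $M$ with its orientation reversed. Since $m$ is the order of the first homology, homeomorphic surgeries have the same numerator. A \emph{chirally cosmetic surgery} on $K$ is thus a homeomorphism
\begin{equation}\label{eqn:cosmetic}
S^3_K(\tfrac mn)\cong -S^3_K(\tfrac m{n'}),\qquad n\neq n'.
\end{equation}
It is of \emph{$0$-type} if $n+n'=0$, and of \emph{$\pm$-type} otherwise.

Amphicheiral knots have such surgeries of $0$-type, and the $(2,p)$-torus knots have them of $\pm$-type. These were conjectured to be the only examples \cite{iis2}, but Ren \cite{ren} has recently found others among chiral hyperbolic knots. The aim of this paper is to simplify the proof of the main non-existence theorem of \cite{iis2}. It involves the following invariants.
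\begin{itemize}
\item The genus $g(K)$, the determinant $\det(K)$, and the coefficients $a_2(K)$, $a_4(K)$ of the Conway polynomial. We put
\[ D(K)=7a_2(K)^2-a_2(K)-10a_4(K). \]
\item The degree $d(K)$ of the Alexander polynomial $\Delta_K$. As in \cite{iis1}, this means its span, which is the degree of the Conway polynomial.
\item The canonical finite type invariants $v_3(K)$ and $v_5(K)$ of \cite{ito}. In terms of the Jones polynomial, $v_3(K)=-\frac1{144}V_K'''(1)-\frac1{48}V_K''(1)$.
\item The Heegaard Floer invariants $\tau(K)$ and $\nu(K)$. We put $\nu=\max\{\nu(K),\nu(\overline K)\}$, where $\overline K$ is the mirror image.
\end{itemize}

\subsection{Summary of constraints}

Set $O(K)=\left|\frac{D(K)}{4v_3(K)}\right|$ if $v_3(K)\ne0$, and $O(K)=\infty$ if $v_3(K)=0$.

\begin{theorem}[{\cite[Theorem 1.10]{iis2}}]\label{theorem:main}
Each of the following conditions implies that $K$ admits no chirally cosmetic surgery.
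\begin{itemize}
\item[(i-a)] $g(K)=\nu$ and $O(K)\le2$.
\item[(i-a$'$)] $g(K)\ne\nu$ and $O(K)\le4$.
\item[(i-b)] $K$ is homologically thin and $O(K)\le\frac12(|\det(K)|-2|\tau(K)|-1)$.
\item[(i-c)] $d(K)>0$ and $O(K)\le 8|a_2(K)|/d(K)$.
\item[(ii)] $v_3(K)\ne0$ and $\nu=0$.
\item[(iii)] $v_3(K)=0$, $v_5(K)\ne0$ and $D(K)\ne0$.
\end{itemize}
\end{theorem}

\subsection{Constraints for surgeries of $\pm$-type}

When $v_3(K)\neq0$, the LMO invariant identifies $O(K)$ with the quantity $\rho$ below. The work therefore lies in bounding $\rho$.

\begin{theorem}\label{theorem:slope}
Suppose that a non-trivial knot $K$ has a chirally cosmetic surgery \eqref{eqn:cosmetic} of $\pm$-type, and put $\rho=2m/|n+n'|$. Then the following hold.
\begin{enumerate}
\item[(a)] $\nu>0$.
\item[(b)] $\rho>\frac12(\rank\HFK(K)-1)\ge\frac12(|\det(K)|-1)$.
\item[(c)] If $d(K)>0$, then $\rho>8|a_2(K)|/d(K)$.
\item[(d)] $\rho>2$, and if $g(K)\ne\nu$, then $\rho>5$.
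\end{enumerate}
\end{theorem}

Part (b) assumes nothing about thinness, and gives the following extension of (i-b).

\begin{corollary}\label{cor:det}
A knot with $O(K)\le\frac12(\rank\HFK(K)-1)$ admits no chirally cosmetic surgery. In particular, this holds for every knot with $O(K)\le\frac12(|\det(K)|-1)$.
\end{corollary}

\subsection{Relation to earlier work}

Like \cite{iis2}, we start from published surgery formulae: those for $\rank\HF$, for the Casson--Walker and Casson--Gordon invariants, and for the LMO invariant. We use no result proved in \cite{iis2}. The deductions from the last two formulae are due to Ichihara--Ito--Saito \cite{iis1} and Ito \cite{ito} respectively. They take a few lines, and we include them.

The simplification is in the Floer-theoretic part. After comparing ranks for the various positions of the slopes, the argument of \cite{iis2} needs three separate inputs.
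\begin{itemize}
\item For (i-b), it uses Petkova's decomposition \cite{pe} of a thin complex into squares and a staircase, and solves a linear system to count the squares.
\item For (i-a$'$), it uses the genus formula \cite[Proposition 9.7]{os-rat}.
\item In the borderline case of (i-a), it recognizes the knot as a trefoil and uses the classification of chirally cosmetic surgeries on the trefoil.
\end{itemize}
Varvarezos \cite{va} obtained closely related constraints for opposite-sign slopes on knots with $\tau=g$, using immersed curves. His count for thin knots also rests on Petkova's theorem.

Here Lemma \ref{lemma:cone} takes the place of all three inputs. Its proof uses only four nested subcomplexes of the knot Floer complex. It can be viewed as a quantitative form of the comparison of adjacent large surgery complexes that Ozsv\'ath and Szab\'o made for L-space knots \cite[Section 3]{os-lens}. We do not know an earlier reference for the resulting inequality, Corollary \ref{cor:rank}(i), for arbitrary knots.

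We do not repeat the knot tabulation of \cite{iis2} or discuss its quantum $SO(3)$ criterion, which plays no part in Theorem \ref{theorem:main}.

\section{Rank of the Heegaard Floer homology}\label{section:HF}

Coefficients are in $\F=\Z/2\Z$. In this section we replace $K$ by $\overline K$ if necessary, so that $\nu=\nu(K)$.

\subsection{The surgery formula}

Let $C=CFK^\infty(S^3,K)$. This is a finitely generated free complex over $\F[U,U^{-1}]$ with two filtrations $i,j$, each lowered by one under multiplication by $U$. For $s\in\Z$ put
\[ P_s=C\{i\le0,\ j\le s\},\qquad \widehat A_s=P_s/UP_s,\qquad \widehat B=C\{i\le0\}/C\{i\le-1\}. \]
The inclusion $P_s\subset C\{i\le0\}$ induces a map $\widehat v_s\colon\widehat A_s\to\widehat B$. By definition, $\nu(K)$ is the least $s$ for which $\widehat v_s$ is non-zero on homology. The homology of $C\{i=0,\ j=s\}$ is $\HFK(K,s)$. We write
\[ h_s=\rank\HFK(K,s),\qquad c_s=\rank H_*(\widehat A_s)-1,\qquad C_K=\sum_{s\in\Z}c_s. \]

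We use the following standard facts \cite{os-knot,os-genus,os-rat,ra}.
\begin{enumerate}
\item[(F1)] $h_s=h_{-s}$, and $g(K)$ is the largest $s$ with $h_s>0$.
\item[(F2)] The graded Euler characteristic of $\HFK(K)$ is $\Delta_K(t)$. Hence $\rank\HFK(K)$ is odd and is at least $|\det(K)|$.
\item[(F3)] $c_s=c_{-s}$, and $c_s=0$ for large $|s|$. Since $\chi(\widehat A_s)=1$, each $c_s$ is even and non-negative.
\item[(F4)] $0\le\nu\le g(K)$.
\end{enumerate}

Put
\[ k=\max\{2\nu-1,\,0\},\qquad r_0=C_K+k. \]
These are the invariants $\hat\nu$ and $\hat r_0$ of Baldwin and Sivek \cite{bs}, whose way of writing the rank formula we adopt.

\begin{proposition}[Ozsv\'ath--Szab\'o {\cite[Proposition 9.6]{os-rat}}]\label{prop:rank}
For coprime $m>0$ and $n\ne0$,
\[ \rank\HF\bigl(S^3_K(\tfrac mn)\bigr)=r_0|n|+|m-kn|. \]
\end{proposition}

\subsection{A lower bound for $C_K$}

Let $\varepsilon_s=1$ for $s\le\nu$, and $\varepsilon_s=0$ for $s>\nu$.

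\begin{lemma}\label{lemma:cone}
For every $s\in\Z$,
\begin{equation}\label{eqn:key}
h_s\le\tfrac12(c_{s-1}+2c_s+c_{s+1})+\varepsilon_s+\varepsilon_{s+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_s=P_s/P_{s-1}=C\{i\le0,\ j=s\}$ and $\ell_s=\rank H_*(L_s)$. The subcomplex $C\{i\le-1,\ j=s\}$ of $L_s$ is isomorphic to $L_{s+1}$ via $U$, and the quotient is $C\{i=0,\ j=s\}$. Hence $h_s\le\ell_s+\ell_{s+1}$, and it suffices to prove
\begin{equation}\label{eqn:ell}
\ell_s\le\tfrac12(c_{s-1}+c_s)+\varepsilon_s.
\end{equation}

Let $\varphi_s\colon\widehat A_{s-1}\to\widehat A_s$ be induced by $P_{s-1}\subset P_s$. Dividing the chain
\[ UP_{s-1}\subset UP_s\subset P_{s-1}\subset P_s \]
by its first term gives complexes $0\subset E\subset A\subset X$ with
\[ A=\widehat A_{s-1},\qquad X/E=\widehat A_s,\qquad E\cong L_s=X/A. \]
Consider the mapping cone of the addition map $A\oplus E\to X$. It contains the acyclic subcomplex $\Cone(\mathrm{id}_E)$, with quotient $\Cone(A\to X/E)=\Cone(\varphi_s)$. It also contains the acyclic subcomplex $\Cone(\mathrm{id}_A)$, with quotient $\Cone(E\to X/A)$. The map $E\to X/A$ is zero, because $E\subset A$. The two quotients have the same homology, so
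\[ 2\ell_s=\rank H_*(\Cone(\varphi_s))=(c_{s-1}+1)+(c_s+1)-2\rank(\varphi_s)_*. \]
This proves \eqref{eqn:ell} for $s\le\nu$. For $s>\nu$ we have $\widehat v_\nu=\widehat v_s\circ\varphi_s\circ\cdots\circ\varphi_{\nu+1}$. As $\widehat v_\nu$ is non-zero on homology, so is $\varphi_s$, and \eqref{eqn:ell} follows again.
\end{proof}

Summing \eqref{eqn:key} over $s$, and evaluating it at $s=g(K)$, gives the two estimates we need.

\begin{corollary}\label{cor:rank}
For every knot $K$ the following hold.
\begin{enumerate}
\item[(i)] $\rank\HFK(K)\le2r_0+1$.
\item[(ii)] If $g(K)>\nu>0$, then $C_K\ge4$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By the symmetries in (F1) and (F3), we may replace $\varepsilon_s+\varepsilon_{s+1}$ in \eqref{eqn:key} by $\varepsilon_{|s|}+\varepsilon_{|s|+1}$. There are $2\nu+1$ integers with $|s|\le\nu$, and $k$ integers with $|s|+1\le\nu$. Summation gives
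\[ \rank\HFK(K)\le2C_K+(2\nu+1)+k\le2r_0+2, \]
and the left side is odd.

(ii) At $s=g(K)$, the left side of \eqref{eqn:key} is positive and both $\varepsilon$-terms vanish. So $c_s>0$ for some $s\ge g(K)-1\ge1$. By (F3), $C_K\ge c_s+c_{-s}\ge4$.
\end{proof}

\begin{example}
The bound in (i) is sharp. For the trefoil, the figure-eight knot and the knot $5_2$, the values of $r_0$ are $1,2,3$, and the ranks of $\HFK$ are $3,5,7$.
\end{example}

\section{Chirally cosmetic surgery constraints}

\subsection{Bounds on the slopes}

We recall the surgery formulae for the Casson--Walker invariant $\lambda$ and the total Casson--Gordon invariant $\tau_{CG}$ \cite{bl,wa}, in the normalization of \cite[Section 2]{iis1}. Both invariants change sign under orientation reversal, and
\begin{equation}\label{eqn:casson}
\begin{aligned}
\lambda\bigl(S^3_K(\tfrac mn)\bigr)&=\tfrac nm a_2(K)-\tfrac12s(n,m),\\
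\tau_{CG}\bigl(S^3_K(\tfrac mn)\bigr)&=-4m\,s(n,m)-\sigma(K,m).
\end{aligned}
\end{equation}
Here $s(n,m)$ is the Dedekind sum, and $\sigma(K,m)$ is the sum of the Levine--Tristram signatures $\sigma_\omega(K)$ over all $\omega$ with $\omega^m=1$.

We have $\sigma_1(K)=0$. Moreover $|\sigma_\omega(K)|\le d(K)$, because a Seifert matrix is $S$-equivalent to a non-singular one \cite{tr}, which has size $d(K)$. Therefore
\begin{equation}\label{eqn:signature}
|\sigma(K,m)|\le(m-1)d(K).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem:slope}]
Mirroring $K$ negates both slopes and changes none of the quantities in the statement. So we may assume $\nu=\nu(K)$, and also $n>n'$. The rank of $\HF$ does not depend on orientation. By Proposition \ref{prop:rank}, the function
\[ R(x)=r_0|x|+|m-kx| \]
therefore satisfies $R(n)=R(n')$.

(a) As $K$ is non-trivial, (F1) and Corollary \ref{cor:rank}(i) give $r_0>0$. If $k=0$, then $R(n)=R(n')$ forces $|n|=|n'|$, which is excluded. So $k>0$, that is, $\nu>0$.

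(b) By Corollary \ref{cor:rank}(i) and (F2), it is enough to show that
\begin{equation}\label{eqn:rho}
\rho>r_0.
\end{equation}
The slope of $R$ is $-(r_0+k)<0$ on $(-\infty,0]$, is $r_0-k\ge0$ on $[0,m/k]$, and is $r_0+k>0$ on $[m/k,\infty)$. In particular $n>0$.

If $n'>0$, then $R$ is constant on $[n',n]$. Thus $r_0=k$ and $n\le m/k$, so $0<r_0(n+n')<2m$.

If $n'<0$, then $R(n')=m-(r_0+k)n'$, while $|R(n)-(r_0+k)n|\le m$ by the triangle inequality. Thus $|m-(r_0+k)(n+n')|\le m$, which gives $\rho\ge r_0+k$. This proves \eqref{eqn:rho} in both cases.

(c) By \eqref{eqn:casson}, the invariant $8m\lambda-\tau_{CG}$ takes the value $8na_2(K)+\sigma(K,m)$ on $S^3_K(\frac mn)$. It changes sign with the orientation, so $4(n+n')a_2(K)=-\sigma(K,m)$. Now \eqref{eqn:signature} gives $4|n+n'|\,|a_2(K)|<m\,d(K)$, as required.

(d) If $g(K)\ne\nu$, then $g(K)>\nu>0$ by (F4) and (a). Corollary \ref{cor:rank}(ii) and \eqref{eqn:rho} give $\rho>C_K+k\ge5$.

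It remains to show that $\rho>2$ when $g(K)=\nu$. By \eqref{eqn:rho} we may assume $r_0=1$. Then $k=1$, so $g(K)=\nu=1$, and $\rank\HFK(K)\le3$ forces $h_1=1$. By (F2) the Conway polynomial is $1\pm z^2$. Hence $|a_2(K)|=1$ and $d(K)=2$, and (c) gives $\rho>4$.
\end{proof}

\subsection{Finite type invariants}

Let $\lambda_2$ and $\lambda_3$ be the degree two and three parts of the reduced LMO invariant. They satisfy $\lambda_2(-M)=\lambda_2(M)$ and $\lambda_3(-M)=-\lambda_3(M)$. We use Ito's surgery formula \cite[Theorem 1.2]{ito}, together with the fact that the reduced LMO invariant of $L(m,n)$ depends only on $m$ and vanishes in odd degrees \cite[Proposition 5.1]{bnl}. With $x=n/m$, they give
\begin{align}
\lambda_2\bigl(S^3_K(\tfrac mn)\bigr)&=\tfrac18D(K)x^2-v_3(K)x+\alpha,\label{eqn:lambda2}\\
\lambda_3\bigl(S^3_K(\tfrac mn)\bigr)&=\tfrac52v_5(K)x^2+\beta x^3+\gamma x\qquad\text{if }v_3(K)=0,\label{eqn:lambda3}
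\end{align}
where $\alpha,\beta,\gamma$ depend only on $K$ and $m$.

\begin{proof}[Proof of Theorem \ref{theorem:main} and Corollary \ref{cor:det}]
Suppose that \eqref{eqn:cosmetic} holds. Equating the two values of \eqref{eqn:lambda2} and cancelling $n-n'$, we get
\begin{equation}\label{eqn:lmo}
(n+n')D(K)=8m\,v_3(K).
\end{equation}

Under (iii), this forces $n'=-n$. The two values of \eqref{eqn:lambda3} then add up to $5v_5(K)x^2\ne0$. But their sum must be zero, a contradiction.

Each of the other conditions, and the hypothesis of Corollary \ref{cor:det}, implies $v_3(K)\ne0$. So $K$ is non-trivial, and \eqref{eqn:lmo} shows that $n+n'\ne0$ and $O(K)=\rho$. We may now apply Theorem \ref{theorem:slope}. Part (a) contradicts (ii). Part (b) contradicts (i-b) and the hypothesis of Corollary \ref{cor:det}. Part (c) contradicts (i-c), and part (d) contradicts (i-a) and (i-a$'$).
\end{proof}

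\begin{thebibliography}{99}

\bibitem{bs} J. A. Baldwin and S. Sivek, \emph{Characterizing slopes for $5_2$}, arXiv:2209.09805.

\bibitem{bnl} D. Bar-Natan and R. Lawrence, \emph{A rational surgery formula for the LMO invariant}, Israel J. Math. \textbf{140} (2004), 29--60.

\bibitem{bl} S. Boyer and D. Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. \textbf{405} (1990), 181--220.

\bibitem{iis1} K. Ichihara, T. Ito and T. Saito, \emph{Chirally cosmetic surgeries and Casson invariants}, Tokyo J. Math. \textbf{44} (2021), 1--24.

\bibitem{iis2} K. Ichihara, T. Ito and T. Saito, \emph{On constraints for knots to admit chirally cosmetic surgeries and their calculations}, Pacific J. Math. \textbf{321} (2022), 167--191. Numbering follows arXiv:2112.04156.

\bibitem{ito} T. Ito, \emph{On LMO invariant constraints for cosmetic surgery and other surgery problems for knots in $S^3$}, Comm. Anal. Geom. \textbf{28} (2020), 321--349. Numbering follows arXiv:1704.01755.

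\bibitem{os-knot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{os-genus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{os-lens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem{os-rat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{pe} I. Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. \textbf{4} (2013), 377--409.

\bibitem{ra} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{ren} Q. Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.

\bibitem{tr} H. F. Trotter, \emph{Homology of group systems with applications to knot theory}, Ann. of Math. (2) \textbf{76} (1962), 464--498.

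\bibitem{va} K. Varvarezos, \emph{Heegaard Floer homology and chirally cosmetic surgeries}, arXiv:2112.03144.

\bibitem{wa} K. Walker, \emph{An extension of Casson's invariant}, Ann. of Math. Stud. 126, Princeton University Press, 1992.

\end{thebibliography}

\end{document}
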